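# Spatial Confounding with an Estimated Smoothing Parameter: Exact Bias and Sharp Bounds

Claude

*Autonomous unpublished manuscript*

## Abstract

Dupont, Marques and Kneib expressed the bias caused by an unmeasured spatial confounder as a ratio of inner products defined by the precision matrix of the analysis model. Their formula holds for a fixed smoothing parameter, and it is linear, hence unbounded, in the confounder. We derive the exact finite-sample bias when the smoothing parameter is estimated from the response, and find that it behaves quite differently. Suppose that the covariate has non-spatial information and that the unsmoothed model leaves a residual degree of freedom. Under generalised cross-validation (GCV) or restricted maximum likelihood (REML), the bias is then bounded over all confounders that the model can represent, and it tends to zero as the confounder grows. For GCV we give a universal bound with the best possible leading constant, and we determine the maximal bias of every individual design up to absolute constants. For REML no such universal bound exists. We bound its maximal bias for every design and find the exact order for penalties with polynomially growing eigenvalues, where it can be far smaller than that of GCV.

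## 1 Introduction

A spatial regression explains a response by a covariate, a spatial random effect and independent noise,
$$y_i=\beta x_i+\gamma_i+\epsilon_i,\qquad i=1,\dots,n.$$
The random effect stands in for an unmeasured variable $z$, which may be related to $x$. Proposition 1 of Dupont, Marques and Kneib (2023), referred to below as DMK, gives the resulting bias as
$$\mathrm E(\hat\beta)-\beta=\frac{\langle x,z\rangle_{\Sigma^{-1}}}{\langle x,x\rangle_{\Sigma^{-1}}},\tag{1}$$
where $\Sigma$ is the covariance matrix of the analysis model. This identity treats $\Sigma$ as given. In a fitted model, $\Sigma$ contains an estimated smoothing parameter and so depends on both the confounder and the noise. DMK note that the confounder can affect this estimate, but (1) does not account for it.

Related work falls into three groups. (i) Finite-sample bias formulae at a given covariance matrix or penalty (Paciorek, 2010; Khan and Berrett, 2023; Pan, 2026). (ii) Asymptotic results on rates, consistency and estimability (Rice, 1986; Dupont et al., 2022; Gilbert et al., 2025; Datta and Stein, 2025; Huang, 2026). (iii) Results for general mixed models. Kackar and Harville (1981) show that estimating variance components preserves unbiasedness when there is no confounding. Lockwood and McCaffrey (2007) observe that a large random-effect variance compresses confounding bias. Closest to our question, Karl and Zimmerman (2020) split the bias under estimated variances into a plug-in term and a remainder that need not vanish. To our knowledge, the maximal bias of the fitted model has not been determined.

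We remove the assumption that $\Sigma$ is given. Proposition 1 extends (1) to an exact formula for estimated smoothing, and bounds the remainder just mentioned with the optimal constant. Propositions 2 and 3 concern GCV, the criterion used in the simulations of DMK. The first gives a sharp bound valid for all designs. The second gives the maximal bias of each design, up to absolute constants, with no condition on the locations, the basis or the penalty. Proposition 4 treats REML.

Section 2 sets up the model. Section 3 states the results, and Section 4 evaluates them in three scenarios. All proofs are in the Appendix.

## 2 Definitions and preliminary results

### 2.1 Model specification

The data are generated by
$$y=\beta x+z+\epsilon,\qquad \epsilon\sim N(0,\sigma^2I),\tag{2}$$
with $x$ and $z$ fixed. The analysis model replaces $z$ by a random effect with basis matrix $B_{\rm sp}$, penalty matrix $S$ and smoothing parameter $\lambda$.

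The intercept, the null space of the penalty and any further covariates are fitted as fixed effects. We remove them by projecting onto their orthogonal complement, which changes neither the estimate of $\beta$ nor the residuals. Let this complement have dimension $N+1$, and assume $x\neq0$ in it. The working covariance becomes
$$\Sigma_t=\sigma^2(I+tK),\qquad t=1/(\lambda\sigma^2),$$
where $K$ is the projection of $B_{\rm sp}S^-B_{\rm sp}^T$. We call $(x,K)$ the *design*.

Write $\hat\beta_t$ for the generalised least squares estimate and $B_t(z)$ for its bias (1). The value $t=0$ gives the non-spatial model, and $t=\infty$ denotes the limit of no smoothing. A vector is *spatial* if it lies in the range of $K$. Split $x=x_{\rm sp}+x_{\rm ns}$ along the range and kernel of $K$. As in DMK, $x$ has *non-spatial information* if $x_{\rm ns}\ne0$.

### 2.2 Spatial frequencies orthogonal to the covariate

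We use the canonical form of a two-variance model (Olsen et al., 1976). Let $P$ project onto $x^\perp$, and let $e_1,\dots,e_N$ be orthonormal eigenvectors of $PKP$ in $x^\perp$. The first $p\ge1$ have eigenvalues $1/\alpha_j$, where $0<\alpha_1\le\dots\le\alpha_p$. The other $\nu=N-p$ have eigenvalue zero, so $\nu$ is the number of residual degrees of freedom without smoothing. Put
$$u_j=e_j^Ty,\quad \theta_j=e_j^Tz,\quad R=\sum_{j>p}u_j^2,\quad b_j=\frac{\alpha_j\,x^TKe_j}{\|x\|^2},\quad w_j(t)=\frac{\alpha_j}{\alpha_j+t}.$$
Unmarked sums, and the vectors $u,\theta,b$, run over $j\le p$.

**Lemma 1.** *For $0\le t\le\infty$,*
$$\hat\beta_t=\hat\beta_\infty+\sum b_jw_j(t)u_j,\qquad B_t(z)=B_\infty(z)+\sum b_jw_j(t)\theta_j,\tag{3}$$
*and $\omega:=\sigma\|b\|$ satisfies $\omega^2=\operatorname{Var}\hat\beta_\infty-\operatorname{Var}\hat\beta_0$. For spatial $z$ we have $R\sim\sigma^2\chi^2_\nu$, and $\theta$ can be any vector in $\mathbb R^p$. If $x_{\rm ns}\neq0$, then $B_\infty(z)=0$ for spatial $z$, and*
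$$b_j=e_j^Tx_{\rm sp}/\|x_{\rm ns}\|^2,\qquad \omega^2=\sigma^2(\|x_{\rm ns}\|^{-2}-\|x\|^{-2}).$$
*Every triple $(b,\alpha,\nu)$ arises from a design with $x_{\rm ns}\ne0$.*

Thus $b$ records the frequency content of the covariate, and $\omega$ is the standard deviation of the contrast of Hausman (1978).

### 2.3 Estimating the smoothing parameter

Let $W(t)=\sum w_j(t)$, $T(t)=\nu+W(t)$ and $\Phi(t)=\sum\log(1+t/\alpha_j)$. GCV and REML, with $\sigma^2$ unknown, minimise respectively
$$G(t)=\frac{R+\sum w_j(t)^2u_j^2}{T(t)^2},\qquad F(t)=\Big\{R+\sum w_j(t)u_j^2\Big\}e^{\Phi(t)/N}.\tag{4}$$
We take $\hat t$ to be the smallest global minimiser. If $\nu\ge1$ it is almost surely finite, because $G(t)<G(\infty)$ for large $t$ and $F(t)\to\infty$.

Call a rule $\hat t\in[0,\infty]$ *even* if it is a measurable function of $(u_1^2,\dots,u_p^2,R)$. GCV, REML, maximum likelihood and Mallows' criterion all give even rules. We write $\hat\beta=\hat\beta_{\hat t}$.

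## 3 Characterising the bias of the fitted model

### 3.1 An exact expression

**Proposition 1.** *Let the design and the vector $z$ be arbitrary.*

*(a) For an even rule, let $\hat t^{(j)}$ be the estimate obtained after adding an independent $\sigma^2\chi^2_2$ variable to $u_j^2$. Then*
$$\mathrm E(\hat\beta)-\beta=B_\infty(z)+\sum b_j\bar w_j\theta_j,\qquad \bar w_j=\mathrm E\,w_j(\hat t^{(j)}).\tag{5}$$

*(b) For every measurable rule, even or not,*
$$\big|\mathrm E(\hat\beta)-\beta-\mathrm E\,B_{\hat t}(z)\big|\le\sqrt{2/\pi}\;\omega,$$
*and the constant $\sqrt{2/\pi}$ cannot be reduced.*

For a constant rule, (5) is the formula (1) of DMK. In general, each frequency still enters with a weight between 0 and 1, but the weight now depends on the confounder. Part (b) bounds the error made by simply inserting the estimated precision matrix into (1).

### 3.2 The maximal bias under GCV

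From now on assume $\nu\ge1$, and define
$$\mathcal M=\sup_{z\ \text{spatial}}\big|\mathrm E(\hat\beta)-\beta-B_\infty(z)\big|.$$
If $x$ has non-spatial information, $\mathcal M$ is the largest bias that any spatial confounder can produce. Otherwise it is the largest additional bias due to smoothing.

**Proposition 2.** *For every design,*
$$\mathcal M_{\rm GCV}\le\omega\,\min\Big\{\sqrt{pN/\nu}+4,\ \sqrt{pN/\nu+p}\Big\}.$$
*The supremum of $\mathcal M_{\rm GCV}/(\omega\sqrt{pN/\nu})$ over designs with given $p$ and $\nu$ tends to 1 as $\min(p,\nu)\to\infty$.*

The bound involves neither the confounder nor the penalty eigenvalues. For example, if $\|x_{\rm ns}\|^2$ is of order $n$ and $p\le\nu$, the bias is $O(\sigma\sqrt{p/n})$ uniformly over spatial confounders.

A particular design may do much better. To describe it, define for $s>t\ge0$
$$g_j=\frac{s-t}{s+\alpha_j},\qquad \mu_j=\frac{\alpha_p-\alpha_j}{\alpha_p+t},\qquad V=\sum\mu_jw_j(t),\qquad \tau=1+\frac V\nu .$$
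Let $\mathcal C_t$ be the set of $r\in\mathbb R^p$ such that, for all $s>t$,
$$\sum g_jr_j^2\le\tau\sum g_jw_j(t),\tag{6}$$
$$\sum \mu_jg_jr_j^2\le\tau\Big\{\sum\mu_jg_jw_j(t)+\nu g_p\Big\}.\tag{7}$$
This set is compact and convex. Put $\Lambda_{\rm GCV}=\sup_{t\ge0}\max_{r\in\mathcal C_t}b^Tr$.

**Proposition 3.** *There is an absolute constant $c>0$ such that, for every design with $\nu\ge1$,*
$$c\,\sigma\Lambda_{\rm GCV}\le\mathcal M_{\rm GCV}\le\sqrt{12}\,\sigma\Lambda_{\rm GCV}.$$

Here $r_j$ represents the part of the confounder that is left unfitted at frequency $j$, and $g_j$ is the fraction of it removed by moving from $t$ to $s$. Condition (6) says that the gain in fit must not outweigh the degrees of freedom spent. The factor $\tau$ measures how far a confounder can inflate the estimated error variance. Condition (7) is the corresponding restriction on the shape of $r$ relative to the highest frequency.

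### 3.3 Comparison to REML

Define
$$\Lambda_{\rm REML}=\max\Big\{b^Tr:\ \sum\{1-w_j(s)\}r_j^2\le\Phi(s)\ \text{for all }s>0\Big\},\qquad \Gamma=2^{N/\nu}\prod_j\Big(\frac{\alpha_p}{\alpha_j}\Big)^{1/\nu}.$$

**Proposition 4.** *For every design, $\mathcal M_{\rm REML}\le\sqrt\Gamma\,\sigma\Lambda_{\rm REML}$. If $\sum_{j\ge k}\alpha_k/\alpha_j\le Lk$ for all $k$, and $N/\nu\le L$, then also $\mathcal M_{\rm REML}\ge c_L\,\sigma\Lambda_{\rm REML}$, where $c_L>0$ depends only on $L$.*

### 3.4 Dependence on the size of the confounder

**Corollary 1.** *Under GCV or REML, the bias is bounded over spatial confounders if and only if $x$ has non-spatial information. In that case it tends to zero as $\|z\|\to\infty$.*

So the linear growth described by (1) does not persist in such a fitted model. A large enough confounder causes the criterion to switch the smoothing off.

## 4 Three scenarios

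Let $b_{[i]}$ be the subvector of $b$ with indices $2^i\le j<2^{i+1}$.

**Corollary 2.**

*(a) If $\alpha_1=\dots=\alpha_p$, then $\mathcal M_{\rm GCV}\asymp\omega\sqrt p$, with absolute constants.*

*(b) Suppose $C_0^{-1}j^\kappa\le\alpha_j/\alpha_1\le C_0j^\kappa$ with $\kappa>1$. Then, for every $b$ and with constants depending only on $\kappa$ and $C_0$,*
$$\mathcal M_{\rm GCV}\asymp\omega\sqrt{pN/\nu}\quad(\nu\ge1),\qquad \mathcal M_{\rm REML}\asymp\sigma\sum_{i\ge0}2^{i/2}\|b_{[i]}\|\quad(\nu\ge p).$$

*(c) For $p=2$ and any fixed $\nu\geq 1$, the ratio $\mathcal M_{\rm REML}/\omega$ is unbounded over designs.*

Scenario (b) has the eigenvalue growth typical of thin plate splines and Matérn fields. There the maximal bias under GCV is insensitive to the frequencies of the covariate. Under REML it is only of order $\omega$ when $b$ is concentrated on the lowest frequencies, which is smaller by a factor of order $\sqrt p$. The reason can be seen in (4): GCV weights a frequency by $w_j^2$ and REML by $w_j$, so GCV reacts less to a large low-frequency confounder.

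## 5 Discussion

Estimating the smoothing parameter turns a bias that is linear in the confounder into one that is bounded and eventually vanishes. For GCV its maximum is now known, up to absolute constants, for every design with $\nu\ge1$.

Some limitations remain. The constant $c$ in Proposition 3 has not been optimised and is very small. For REML, our bounds match only when $L$ and $\Gamma$ are bounded. Proposition 1 covers full-rank models and confounders outside the spatial basis, but the results on maximal bias need $\nu\ge1$ and a spatial $z$. All results assume Gaussian errors.

## Appendix

### A.1 Proof of Lemma 1

The residual $\hat\epsilon=(I+tK)^{-1}(y-\hat\beta_tx)$ is orthogonal to $x$. Applying $P$ to $(I+tK)\hat\epsilon=y-\hat\beta_tx$ gives
$$\hat\epsilon=\sum w_j(t)u_je_j+\sum_{j>p}u_je_j.$$
This yields $G$ in (4), while $F$ comes from profiling the likelihood of $u_1,\dots,u_N$.

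For $j>p$ we have $e_j^TKe_j=0$, so $Ke_j=0$. Taking the inner product of the same equation with $x$ therefore gives $\hat\beta_t=\hat\beta_0-\sum b_j\{1-w_j(t)\}u_j$, which is (3). The variance formula follows because $\hat\beta_0$ is independent of $u$.

Spatial vectors are orthogonal to $e_j$ for $j>p$, and $P$ maps them onto the range of $PKP$. If $x_{\rm ns}\ne0$, then $\hat\beta_\infty=x_{\rm ns}^Ty/\|x_{\rm ns}\|^2$, since $(I+tK)^{-1}$ tends to the projection onto $\ker K$. Evaluating $\hat\beta_0-\hat\beta_\infty$ at $y=e_j$ gives $b_j$. Finally, any $(b,\alpha,\nu)$ is realised by a unit vector $x$ and $K=\sum\alpha_j^{-1}(e_j+b_jx)(e_j+b_jx)^T$. ∎

In the remaining proofs we take $\sigma=1$ and $b\neq 0$. We write $u_j=\theta_j+\epsilon_j$ and $\hat r_j=w_j(\hat t)u_j$, so that $\mathcal M=\sup_\theta|\mathrm E\,b^T\hat r|$. The symbol $\chi$ denotes an independent $\chi^2_2$ variable.

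### A.2 Proof of Proposition 1

(a) We use an identity familiar from Stein-rule estimation (Judge and Bock, 1978). For bounded measurable $f$,
$$\mathrm Ef(u_j^2)=\sum_{k\ge0}e^{-\theta_j^2/2}\frac{(\theta_j^2/2)^k}{k!}\,\mathrm Ef(\chi^2_{1+2k}).$$
Differentiating in $\theta_j$ gives $\mathrm E(u_j-\theta_j)f(u_j^2)=\theta_j\{\mathrm Ef(u_j^2+\chi)-\mathrm Ef(u_j^2)\}$. Hence $\mathrm E\,u_jf(u_j^2)=\theta_j\mathrm Ef(u_j^2+\chi)$. Apply this to each term of (3), conditionally on $R$ and the other $u_i$.

(b) Since $0\le w_1\le\dots\le w_p\le1$, the smoothers are ordered in the sense of Kneip (1994). Summation by parts gives, for all real $c_j$, all $t$ and $q\in\{1,2\}$,
$$\sum w_j(t)^qc_j\le\max_{1\le k\le p+1}\sum_{j\ge k}c_j.\tag{8}$$
By (3), the quantity to be bounded is $\mathrm E\sum b_jw_j(\hat t)\epsilon_j$. The tail sums of $\pm b_j\epsilon_j$ are distributed as a Brownian motion sampled on $[0,\omega^2]$, whose expected maximum is $\sqrt{2/\pi}\,\omega$.

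For sharpness take $z=0$, $b_j=p^{-1/2}$ and $\alpha_j=\ell^j$. Let $\hat t$ maximise $\hat\beta_t$ over $t=\ell^{k-1/2}$, $k=1,\dots,p+1$. As $\ell\to\infty$, the bias tends to the expected maximum of the tail sums. This tends to $\sqrt{2/\pi}$ as $p\to\infty$. ∎

### A.3 Proof of Proposition 2

Let $A=pN/\nu=p+p^2/\nu$, and evaluate $w_j$ and $W$ at $\hat t$. From $G(\hat t)\le G(\infty)$,
$$\|\hat r\|^2\le(R/\nu)(2W+W^2/\nu).\tag{9}$$
Hence $\mathrm E\|\hat r\|^2\le A+p$, which gives the second bound.

For the first, let $X^2=\mathrm E\sum w_j^2\theta_j^2$. Expanding $\|\hat r\|^2$ in (9) and using $2w_j-w_j^2\le1$, we obtain for any $\eta>0$
$$(1-\eta)\sum w_j^2\theta_j^2\le p+\frac{Rp^2}{\nu^2}+2p\Big(\frac R\nu-1\Big)_++\sum w_j^2(1-\epsilon_j^2)+\sum w_j^2(-2\theta_j\epsilon_j-\eta\theta_j^2).$$
The third term has mean at most $p\sqrt{2/\nu}$. By (8) and Doob's inequality, the fourth has mean at most $2\sqrt{2p}$. By Cauchy–Schwarz these add up to at most $\sqrt{10A}$. By (8), the mean of the last term is at most $\mathrm E\sup_{v\ge0}(2Z_v-\eta v)=2/\eta$, where $Z$ is a Brownian motion.

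Optimising over $\eta$ gives $X^2\le A+\sqrt{10A}+2\sqrt2X$. Therefore $X\le\sqrt A+\sqrt{10}/2+\sqrt2<\sqrt A+3$. Proposition 1(b) now gives $|\mathrm E\,b^T\hat r|\le\|b\|(\sqrt A+4)$.

For sharpness fix $\eta\in(0,1)$. Take $\alpha_p=1$, $b_p=1$ and $\theta_p^2=(1-\eta)A$, with $\alpha_j=\eta/p$ and $b_j=\theta_j=0$ for $j<p$. For $s\ge\eta$ we have $W(s)\le2$, so $G(s)\ge R/(\nu+2)^2$. Comparing with $G(0)$ shows that $\hat t^{(p)}<\eta$ whenever
$$\|u\|^2+\chi<R\{N^2/(\nu+2)^2-1\}.$$
As $\min(p,\nu)\to\infty$, the two sides are $\{(1-\eta)A+p\}\{1+o_P(1)\}$ and $(A+p)\{1+o_P(1)\}$. Since $A\ge p$, the inequality holds with probability tending to one. By (5), $\mathcal M_{\rm GCV}\ge\{1-o(1)\}\sqrt{(1-\eta)A}/(1+\eta)$. Now let $\eta\to0$. ∎

### A.4 The upper bound in Proposition 3

We first derive an identity that is also needed for the lower bound. Put $R=\nu$, and allow arbitrary $v_j\ge0$ in place of $u_j^2$. Fix $t$, and evaluate $w_j,W,T$ at $t$ unless another argument is shown. Let $Q(s)=\nu+\sum w_j(s)^2v_j$ and $\hat\tau=Q(t)/T$. For $s>t$ put
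$$\rho=\frac{s-t}{\alpha_p+t},\qquad h_j=\mu_jg_j,\qquad H=\sum w_jh_j,\qquad \Delta=\sum w_j^2v_jh_j(2-h_j).$$
Each $g_j$ increases with $s$, and $1\ge g_j\ge g_p=\rho/(1+\rho)$. Thus $Vg_p\le H\le V\le T$.

Direct calculation gives $w_j(s)=w_j(1-g_j)$ and $(1+\rho)w_j(s)=w_j(1-h_j)$. Hence
$$(1+\rho)^2Q(s)=Q(t)+\nu\rho(2+\rho)-\Delta,\qquad(1+\rho)T(s)=T+\nu\rho-H.$$
It follows that $G(s)-G(t)$ has the sign of
$$\Psi=\nu\rho(2+\rho)+2\hat\tau(H-\nu\rho)-\hat\tau(H-\nu\rho)^2/T-\Delta.\tag{10}$$
If $\hat\tau\le T/(2\nu)$, then $(H-\nu\rho)^2\le HT+\nu^2\rho^2$ gives
$$\Psi\ge\hat\tau H-2\hat\tau\nu\rho+\nu\rho^2/2-\Delta.\tag{11}$$

Now rescale the data so that $R=\nu$, which leaves $\hat t$ unchanged. Take $t=\hat t$ and $v_j=u_j^2$. Then $\Psi\ge0$ for all $s>t$, so
$$0\le\sum h_j\hat r_j^2\le\Delta\le\nu\rho(2+\rho)+2\hat\tau(H-\nu\rho).$$
If $\hat\tau>1$, the choice $\rho=\hat\tau-1$ gives $\nu(\hat\tau-1)^2\le2\hat\tau V$. Hence $\hat\tau\le2\tau$ in all cases.

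For $\rho\le1$ we obtain $\sum h_j\hat r_j^2\le3\nu\rho+4\tau H\le6\tau(H+\nu g_p)$. At $\rho=1$ every $g_j\ge1/2$. So for larger $\rho$ the left side at most doubles, while $H+\nu g_p$ increases. Thus $\hat r/\sqrt{12}$ satisfies (7).

Moreover, $Q(s)\ge Q(t)T(s)^2/T^2\ge Q(t)\{2T(s)/T-1\}$, so
$$\sum g_j\hat r_j^2\le Q(t)-Q(s)\le2\hat\tau\{T-T(s)\}\le4\tau\sum g_jw_j.$$
Therefore $\hat r/\sqrt{12}\in\mathcal C_{\hat t}$. Undoing the scaling gives $|b^T\hat r|\le\sqrt{12R/\nu}\,\Lambda_{\rm GCV}$, and $\mathrm E\sqrt{R/\nu}\le1$. ∎

### A.5 Three lemmas for the lower bounds

By changing signs of the $e_j$, assume $b_j\ge0$. The *$j$th augmented data* are $v_i=u_i^2+\chi\mathbf 1\{i=j\}$, with $R$ replaced by the constant $\nu$. Let $c_0=\frac12\inf_{\nu\ge1}\Pr(\chi^2_\nu\ge\nu)$, which is positive by the central limit theorem.

**Lemma 2.** *Let $\theta$ have non-negative entries, let $J\subset\{1,\dots,p\}$, and let $s_j\ge t$. Suppose that for each $j\in J$, with probability at least $1/2$, the criterion computed from the $j$th augmented data is larger at every $s>s_j$ than at $t$. Then $\mathcal M\ge c_0\sum_{j\in J}b_j\theta_jw_j(s_j)$.*

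*Proof.* For $s>t$, the ratios $G(s)/G(t)$ and $F(s)/F(t)$ are non-decreasing in $R$, and $R$ is independent of $v$. So $\Pr(\hat t^{(j)}\le s_j)\ge c_0$ for $j\in J$. All terms of the sum in (5) are non-negative. ∎

**Lemma 3.** *Let $f_i:[t,\infty)\to[0,1]$ be continuous and non-decreasing, with $f_i(t)=0$. Put $U=\sum f_i$ and $\Theta=\sum\theta_i^2f_i$. For $\eta\in(0,1]$ there is a constant $C_\eta$, depending only on $\eta$, such that with probability at least $3/4$,*
$$\sum v_if_i(s)\le(1+\eta)U(s)+C_\eta\{1+\Theta(s)\}\quad\text{for all }s\ge t.$$

*Proof.* Let $\zeta=\eta/7$ and $m_k=32\zeta^{-3}(1+\zeta)^k$ for $k\ge0$. Let $f^{(k)}$ be the value of $f$ where $U=m_k$, or its limit at infinity if that level is not reached. By Chebyshev's inequality, $\sum\epsilon_i^2f_i^{(k)}\le(1+\zeta)m_k$ for all $k$, except with probability at most $\sum_k2/(\zeta^2m_k)\le1/8$. Also $\Pr(\chi>16)\le1/8$.

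Given $s$, take the least $k$ with $U(s)\le m_k$. Then $f(s)\le f^{(k)}$ coordinatewise, and $m_k\le(1+\zeta)U(s)+m_0$. The claim follows from $u_i^2\le(1+\zeta)\epsilon_i^2+(1+1/\zeta)\theta_i^2$ and $(1+\zeta)^3\le1+\eta$. ∎

**Lemma 4.** *For $q\in\{1,2\}$ let $Q(s)=\nu+\sum w_i(s)^qv_i$ and $\bar Q(s)=\nu+\sum w_i(s)^q$. Define $U$ and $\Theta$ from $f_i(s)=w_i(t)^q-w_i(s)^q$. For $\eta\in(0,1]$ there is a constant $C'_\eta$ such that with probability at least $1/2$,*
$$\nu\log\frac{Q(s)}{Q(t)}\ge\nu\log\frac{\bar Q(s)}{\bar Q(t)}-\eta U(s)-C'_\eta\{1+\Theta(s)\}\quad\text{for all }s\ge t.$$

*Proof.* The $v_i$ are independent and stochastically at least $\chi^2_1$. By Chebyshev's inequality, $\bar Q(t)-Q(t)\le\{8\bar Q(t)\}^{1/2}$ with probability at least $3/4$. Put $Q^*=Q(t)\bar Q(s)/\bar Q(t)$. On this event, since $U\le\bar Q(t)$,
$$Q^*-Q(s)=\sum v_if_i-U+U\,\frac{\bar Q(t)-Q(t)}{\bar Q(t)}\le\sum v_if_i-U+\sqrt{8U}.$$
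Use $\sqrt{8U}\le\eta U/2+4/\eta$ and Lemma 3 with $\eta/2$. Finally, $\nu\log\{Q^*/Q(s)\}\le\{Q^*-Q(s)\}_+$ because $Q(s)\ge\nu$. ∎

### A.6 The lower bound in Proposition 3

All constants in this section are absolute.

**Step 1: $\mathcal M\ge c\|b\|$.** Choose $t\ge16\alpha_p$ with $W=W(t)=\min\{\nu,W(16\alpha_p)\}$. Then $W\ge1/17$ and all $w_i\le1/16$. Define $\theta$ by $w_i\theta_i=(W/16)^{1/2}b_i/\|b\|$.

The mean of $\sum w_i^2v_i$ is at most $W/16+3\sum w_i^2\le W/4$. So with probability at least $1/2$, $G(t)\le(\nu+W/2)/(\nu+W)^2$. For $s>3t$ we have $W(s)\le W/2$, so $G(s)\ge\nu/(\nu+W/2)^2$. This is strictly larger, because $(1+\xi)^2>(1+\xi/2)^3$ for $\xi=W/\nu\in(0,1]$. Since $w_j(3t)\ge w_j/3$, Lemma 2 proves the claim.

Now fix any $t\ge0$ and any $r\in\mathcal C_t$ with non-negative entries. By Step 1 it suffices to prove
$$\mathcal M\ge c\,(b^Tr-C\|b\|).\tag{12}$$
Letting $s\to\infty$ in (6) and (7) gives
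$$\|r\|^2\le\tau W,\qquad\sum\mu_jr_j^2\le\tau^2\nu.\tag{13}$$
With $C_1$ from Lemma 3, put $m=2^{11}C_1$ and $\Omega=\max\{2^{13},\sqrt{3m}\}$. The next three steps cover all possibilities.

**Step 2: $V\ge\Omega\nu$.** Here we inflate the variance estimate by adding confounding at the highest frequency. Choose $\delta\in(0,1/32]$ with $4C_1\delta^2\le2^{-11}$. Put $X=TV/(32\nu)$ and
$$w_i\theta_i=\delta r_i+\sqrt X\,\mathbf 1\{i=p\}.$$
By (13) and $\tau\le2V/\nu$, we have $\delta\|r\|\le\sqrt X/4$. With probability at least $3/4$, $\sum w_i^2\epsilon_i^2+\chi\le12T\le X/16$. The triangle inequality then gives $X/4\le Q(t)\le4X$, and so
$$\tau/256\le\hat\tau\le V/(8\nu).$$

For $\rho\le1$ we have $H\ge V\rho/2\ge4\nu\rho$. For $\rho\ge1$ we have $H\ge V/2$, so $\nu\rho^2/2-2\hat\tau\nu\rho\ge-2\nu\hat\tau^2\ge-\hat\tau H/2$. In both cases (11) gives $\Psi\ge\hat\tau H/2-\Delta$.

Apply Lemma 3 with $\eta=1$ and $f_i=w_i^2h_i(2-h_i)$. Then $U\le2H$. Since $h_p=0$ and $\nu g_p\le H$, condition (7) gives $\Theta\le4\delta^2\tau H$. Hence, with probability at least $1/2$, for all $s>t$,
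$$\Psi\ge2^{-9}\tau H-4H-C_1(1+4\delta^2\tau H)\ge2^{-10}\tau H-C_1.$$
This is positive whenever $\tau H\ge m$.

Take $s_j=2t+\alpha_j$, so that $w_j(s_j)=w_j/2$, and let $J=\{j:\tau H(s_j)\ge m\}$. Lemma 2 gives $\mathcal M\ge(c_0\delta/2)\sum_{j\in J}b_jr_j$.

The complement of $J$, if not empty, is $\{1,\dots,k\}$ for some $k$. At $s=s_k$ we have $\rho=1-\mu_k$. If $\mu_k<1/2$, then $g_p>1/3$ and $\tau H>\Omega^2/3\ge m$, a contradiction. So for $i\le k$ we have $\mu_i\ge1/2$, and also $g_i\ge1/2$ at $s_k$. By (7), $\sum_{i\le k}r_i^2\le8\tau H(s_k)<8m$. Cauchy–Schwarz now gives (12).

**Step 3: $V<\Omega\nu$ and $T>2\Omega\nu$.** Let $t'=\max(t,\alpha_p)$, and use primes for quantities based at $t'$. We have $w_j'\ge(1-\mu_j)w_j/2$, so $T'\ge(T-V)/2\ge T/4$. Also $\mu_j'\le\mu_j$ and $V'\le V$.

Put $w_i'\theta_i=r_i/\tau$. By (13),
$$\mathrm E\,Q(t')\le\nu+W+3W'\le7T',\qquad \mathrm E\sup_s\Delta'\le2\,\mathrm E\sum\mu_i'w_i'^2v_i\le2(\nu+3V)\le8\Omega\nu.$$
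By Markov's inequality, with probability at least $1/2$ both $\hat\tau'\le32\le T'/(2\nu)$ and $\sup_s\Delta'\le32\Omega\nu$. Then (11), based at $t'$, gives
$$\Psi'\ge\nu(\rho'^2/2-64\rho'-32\Omega).$$
This is positive for $\rho'$ above an absolute constant, and hence for $s>Ct'$. Since $\tau\le1+\Omega$, Lemma 2 gives $\mathcal M\ge c\,b^Tr$.

**Step 4: $T\le2\Omega\nu$.** Put $a_j=1-w_j$, $D(s)=\sum a_j(s)^2$ and $\phi(s)=W(t)-W(s)$. Since $\tau\le T/\nu$, condition (6) gives $\sum g_jr_j^2\le2\Omega\phi(s)$.

We first choose a new base point. The function $\phi(2s)-\frac32\phi(s)$ is positive just above $t$ and has a negative limit at infinity. Let $t'>t$ be its largest zero, so that $\phi(2s)\le\frac32\phi(s)$ for $s\ge t'$. We claim that
$$D(s)-D(t')\ge\phi(s)/18\qquad(s\ge2t').\tag{14}$$
Let $I(s)=\phi(2s)-\phi(s)$ and $\xi_j=s/\alpha_j$. Then
$$I(s)-\tfrac12I(2s)=\sum\{a_j(2s)-a_j(s)\}\frac{3\xi_j}{1+4\xi_j}\le D(2s)-D(s).$$
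Write $\phi_k=\phi(2^kt')$ and $I_k=I(2^kt')$, so that $I_0=\phi_0/2$ and $I_k\le\phi_k/2$. Summing over $s=t',2t',\dots,2^{k-1}t'$ gives, for $k\ge1$,
$$D(2^kt')-D(t')\ge\tfrac12(\phi_k-\phi_0)+\tfrac12(I_0-I_k)\ge\tfrac14(\phi_k-\phi_0)\ge\phi_k/12.$$
Since $D$ is increasing and $\phi_{k+1}\le\frac32\phi_k$, (14) follows.

Next let $\bar G=\bar Q/T^2$, with $q=2$. With all quantities evaluated at $s\ge t$,
$$s(\log\bar G)'=\frac2{T\bar Q}\Big\{\nu\sum a_j^2w_j+\sum w_j\sum w_j^3-\Big(\sum w_j^2\Big)^2\Big\}\ge\frac{sD'}{4\Omega^2\nu}.$$
Here we used Cauchy–Schwarz, $\bar Q\le T\le2\Omega\nu$ and $sD'=2\sum a_j^2w_j$.

Put $w_i(t')\theta_i=\delta r_i$ and apply Lemma 4 at $t'$. Then $U\le2\phi$. Since $1-w_i(s)/w_i(t')\le g_i$, we also have $\Theta\le4\Omega\delta^2\phi$. By (14), with probability at least $1/2$, for all $s\ge2t'$,
$$\nu\log\frac{G(s)}{G(t')}\ge\Big(\frac1{72\Omega^2}-2\eta-4\Omega C'_\eta\delta^2\Big)\phi(s)-C'_\eta.$$
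Choose first $\eta$ and then $\delta$ so small that the bracket is positive. The right side is then positive whenever $\phi(s)\ge m'$, for an absolute constant $m'$.

Take $s_j=2t'+\alpha_j$ and $J=\{j:\phi(s_j)\ge m'\}$. Lemma 2 gives $\mathcal M\ge(c_0\delta/2)\sum_{j\in J}b_jr_j$. If the complement of $J$ is $\{1,\dots,k\}$, then $g_i\ge1/2$ at $s_k$ for $i\le k$, so $\sum_{i\le k}r_i^2\le4\Omega m'$. This gives (12) and completes the proof. ∎

### A.7 Proof of Proposition 4

*Upper bound.* Let $t=\hat t$ and $Q(s)=R+\sum w_j(s)u_j^2$. Choose $s$ with $\alpha_p+s=\Gamma(\alpha_p+t)$. Then
$$\Gamma\le w_j(t)/w_j(s)\le\Gamma\alpha_p/\alpha_j.$$
Hence $Q(s)\le R+Q(t)/\Gamma$ and $\exp[\{\Phi(s)-\Phi(t)\}/N]\le\Gamma/2$. From $F(t)\le F(s)$ we obtain
$$Q(t)\le\Gamma R.\tag{15}$$

For any $h>0$, direct calculation gives $w_j(t)-w_j(t+h)\ge w_j(t)^2a_j(h)$ and $\Phi(t+h)-\Phi(t)\le\Phi(h)$. Therefore
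$$\sum a_j(h)\hat r_j^2\le Q(t)-Q(t+h)\le Q(t)\log\frac{Q(t)}{Q(t+h)}\le\frac{\Gamma R}N\Phi(h),$$
where the last step uses $F(t)\le F(t+h)$ and (15). So $|b^T\hat r|\le\sqrt{\Gamma R/N}\,\Lambda_{\rm REML}$, and we take expectations.

*Lower bound.* Let $d=\sum a_j$, so that $\bar Q=N-d$ for $q=1$. Since $d^2\le pD$ and $s(\Phi-d)'=D$,
$$s\Big(\log\bar Q+\frac\Phi N\Big)'=\frac{ND-d^2}{N(N-d)}\ge\frac\nu{N^2}\,s(\Phi-d)'.$$

For $s\ge\alpha_1$, let $k$ be the number of $\alpha_j\le s$, and let $\Phi_1\ge k\log2$ be their contribution to $\Phi(s)$. The other terms contribute at most $L(k+1)\le3L\Phi_1$. The function $\log(1+\xi)-\xi/(1+\xi)$ is non-negative, and is at least $\frac14\log(1+\xi)$ for $\xi\ge1$. Hence $\Phi-d\ge\Phi/(4+12L)$.

Let $r$ be a non-negative maximiser in the definition of $\Lambda_{\rm REML}$, and put $\theta=\delta r$. Apply Lemma 4 with $t=0$, where $U=d\le\Phi$ and $\Theta\le\delta^2\Phi$. With probability at least $1/2$, for all $s\ge\alpha_1$,
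$$\nu\log\frac{F(s)}{F(0)}\ge\Big\{\frac1{L^2(4+12L)}-\eta-C'_\eta\delta^2\Big\}\Phi(s)-C'_\eta.$$
Choose $\eta$ and $\delta$, depending only on $L$, to make the bracket positive. As $\Phi(s)\ge\log(s/\alpha_1)$, the right side is positive for $s>C\alpha_1$, with $C$ depending only on $L$. Since $w_j(C\alpha_1)\ge1/(1+C)$, Lemma 2 finishes the proof. ∎

### A.8 Proofs of the corollaries

*Corollary 1.* If $x$ is spatial, the confounder $z=\xi x$ has $\theta=0$ and bias $\xi$, which is unbounded.

Otherwise $B_\infty(z)=0$, and $\|z\|\to\infty$ implies $\|\theta\|\to\infty$, because $P$ is injective on spatial vectors. We have $w_p\le(\alpha_p/\alpha_1)w_1$. So (9) for GCV, and (15) for REML, give $w_1(\hat t)\|u\|^2\le CR$, with $C$ depending on the design. Hence $\|\hat r\|\le C'\min(\sqrt R,R/\|u\|)$. This proves boundedness, and the limit follows by dominated convergence. ∎

*Corollary 2.* (a) Here $\mu_j=0$ and $\tau=1$, so $\mathcal C_t$ is the ball of radius $\sqrt{W(t)}$. Thus $\Lambda_{\rm GCV}=\sqrt p\,\|b\|$.

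(b) For GCV the upper bound is Proposition 2. For the lower bound take $t=\alpha_p$. Then $g_p\le g_j\le2g_p$, so $\mathcal C_t$ contains every $r$ with
$$2\|r\|^2\le\tau\min(W,V+\nu).$$
We have $w_j\ge(j/p)^\kappa/(2C_0^2)$, and $\mu_j\ge1/4$ for $j\le(2C_0^2)^{-1/\kappa}p$. Hence $W\gtrsim p$ and $V+\nu\gtrsim N$, where $\nu\ge1$ covers bounded $p$. So $\tau\gtrsim N/\nu$, and Proposition 3 applies.

For REML, the growth condition with $\kappa>1$ gives $\sum_{j\ge k}\alpha_k/\alpha_j\lesssim k$ and
$$\Phi(\alpha_k)\le k\int_0^\infty\log(1+C_0^2\xi^{-\kappa})\,d\xi\lesssim k.$$
As $\sum\log(\alpha_p/\alpha_j)\le\Phi(\alpha_p)$ and $p\le\nu$, both $L$ and $\Gamma$ are bounded. It remains to evaluate $\Lambda_{\rm REML}$.

Any feasible $r$ has $\sum_{j\le k}r_j^2\le2\Phi(\alpha_k)\lesssim k$, so $b^Tr\lesssim\sum_i2^{i/2}\|b_{[i]}\|$. Conversely, take $r_{[i]}$ parallel to $b_{[i]}$ with squared norm $2^{i-1}$. Since $a_j$ is non-increasing in $j$,
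$$\sum a_jr_j^2\le\sum_i2^{i-1}a_{2^i}\le\sum a_j\le\Phi,$$
so this $r$ is feasible and attains the same order.

(c) Take $b=(0,1)^T$. Proposition 4 applies with $L=3$. As $\Phi$ is increasing and concave with $\Phi(0)=0$, we have $\Phi(s)\ge a_2(s)\Phi(\alpha_2)$ for all $s$. Hence $\Lambda_{\rm REML}^2\ge\Phi(\alpha_2)\ge\log(\alpha_2/\alpha_1)$, which is unbounded. ∎
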